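\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{hyperref}

\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand*{\Cst}{\textup C^*}
\newcommand*{\Cont}{\textup C}
\newcommand*{\into}{\rightarrowtail}
\newcommand*{\prto}{\twoheadrightarrow}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Mat}{\mathbb{M}}
\newcommand*{\K}{\mathrm{K}}
\newcommand*{\KK}{\mathrm{KK}}
\newcommand*{\id}{\mathrm{id}}
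\newcommand*{\Cyc}{\mathcal{C}}
\newcommand*{\defeq}{\coloneqq}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}

\title[The UCT for actions of finite groups by descent]{The universal
  coefficient theorem for actions of finite groups by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Meyer and Nadareishvili proved a Universal Coefficient Theorem for
  actions of a finite group~$G$ on $\Cst$-algebras, with the group
  order inverted.  We deduce it from the ordinary Universal
  Coefficient Theorem by taking fixed points of finite groups.  The
  link is a formula for $\KK^G(A,B)$ in terms of the non-equivariant
  groups $\KK(A\rtimes H,B\rtimes H)$ for cyclic subgroups~$H$.  The
  proof uses neither the theorem of Arano and Kubota nor relative
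  homological algebra.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Kirchberg and Phillips, a stable Kirchberg algebra is
determined by its $\KK$-equivalence class (see~\cite{Phillips}).
Within the bootstrap class, the Universal Coefficient Theorem (UCT) of
Rosenberg and Schochet~\cite{RS} turns this into a classification by
$\K$-theory.  Gabe and Szab\'o~\cite{GS} have extended the first of
these results to pointwise outer actions of a countable amenable
group~$G$.  To make their classification explicit, one needs an
analogue of the second result for~$\KK^G$.

K\"ohler~\cite{Koehler} found such an analogue for cyclic groups of
prime order, and Meyer and Nadareishvili~\cite{MN2} recently extended
it to cyclic groups of square-free order.  For a general finite group,
there is a spectral sequence due to Dell'Ambrogio~\cite{DA}, and Bunke
and D\"unzinger~\cite{BD} describe the bootstrap class through modules
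over the equivariant $\K$-theory spectrum.  Meyer and
Nadareishvili~\cite{MN} obtained a short exact sequence for every
finite group by inverting~$\abs{G}$.  A rational version for $G$-cell
algebras is due independently to Bouc, Dell'Ambrogio and
Martos~\cite{BDM}.

The proof in~\cite{MN} starts from a theorem of Arano and
Kubota~\cite{AK}, which is used to show that the algebras $\Cont(G/H)$
for cyclic~$H$ generate the equivariant bootstrap class.  These
generators are localised and split into summands.  The arrows between
the summands are computed from the description by Mackey modules
in~\cite{DA}.  The resulting rings are shown to be hereditary, using
that cyclotomic integers form Dedekind domains.  Finally, the abstract
UCT of relative homological algebra is applied.

Here we give a shorter proof, which needs none of these steps.  For
$A$ in the equivariant bootstrap class and $\abs{G}$-divisible~$B$, we
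show that restriction and Kasparov's descent map give an isomorphism
\begin{equation}
  \label{eq:formula}
  \KK^G_*(A,B) \cong \prod_{H}
  \bigl(e_H\cdot\KK_*(A\rtimes H,B\rtimes H)\bigr)^{\Gamma_H}.
\end{equation}
The product runs over the conjugacy classes of cyclic subgroups, $e_H$
is an idempotent, and $\Gamma_H$ is a finite group whose order
divides~$\abs{G}$.  Multiplying by~$e_H$ and taking $\Gamma_H$-fixed
points are exact operations.  When we apply them to the ordinary UCT
for $A\rtimes H$ and $B\rtimes H$, we get the equivariant one.  Besides
formal properties of Kasparov theory, we use three earlier results,
all of which also underlie~\cite{MN}: the Green--Julg Theorem, the
ordinary UCT, and the description of the equivariant bootstrap class
by matrix algebras in~\cite{DEM}.

The passage from~$G$ to its cyclic subgroups in~\eqref{eq:formula} is
an instance of a known splitting of Mackey functors
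(see~\cite{GM,TW,BDM}), which has been used in $\K$-theory by
Vistoli~\cite{Vistoli} and L\"uck~\cite{Lueck}, among others.  We
include its short proof.  The idempotent~$e_H$ occurs
in~\cite{Lueck,Koehler,MN}, and averaging over the Weyl group is used
in~\cite{MN}.  A twisted action of~$\Gamma_H$ on crossed products
appears in the duality theorem of Arano, Kitamura and
Kubota~\cite[Theorem~5.22]{AKK}, which we do not need.  Our
contribution is the reduction to non-equivariant $\KK$-theory in
Proposition~\ref{pro:descent} and the proof of the UCT based on it.

We now describe the invariant and state the theorem.  Throughout, $G$
is a finite group, $\Cyc$ is a set of representatives for the
conjugacy classes of its cyclic subgroups, and all $\Cst$-algebras are
separable.  The \emph{equivariant bootstrap class} consists of the
$G$-$\Cst$-algebras that are $\KK^G$-equivalent to an action on a
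Type~I $\Cst$-algebra.  We call~$B$ \emph{$\abs{G}$-divisible} if
$\abs{G}\cdot\id_B$ is invertible in $\KK^G_0(B,B)$.

Let $H\subseteq G$ be cyclic of order~$n$, with normaliser~$N_H$ and
Weyl group $W_H\defeq N_H/H$.  Let~$z$ generate the dual
group~$\widehat{H}$.  The representation ring of~$H$ is
$R(H)=\Z[\widehat{H}]=\Z[z]/(z^n-1)$.  The $n$th cyclotomic
polynomial $\Phi_n(z)$ generates the ideal of those virtual characters
that vanish on all generators of~$H$.  This ideal is invariant under
the conjugation action of~$W_H$.  Put
\[
  \Gamma_H \defeq \widehat{H}\rtimes W_H,\qquad
  \Lambda_H \defeq \Z[z]/(\Phi_n(z))\rtimes W_H.
\]
Then $\abs{\Gamma_H}=\abs{N_H}$ divides~$\abs{G}$, and $\Lambda_H$ is a
quotient of $\Z[\Gamma_H]=R(H)\rtimes W_H$.  For a
$G$-$\Cst$-algebra~$B$, the group~$\Gamma_H$ acts on
$\K_*(B\rtimes H)\cong\KK^G_*(\Cont(G/H),B)$; we recall this in
Section~\ref{sec:functors}.  The invariant of~\cite{MN} is the family
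of $\Z/2$-graded $\Lambda_H$-modules
\[
  F^H_*(B) \defeq \{x\in\K_*(B\rtimes H) \mid \Phi_n(z)\cdot x=0\},
  \qquad H\in\Cyc.
\]
Homomorphisms and extensions of graded modules are understood to
preserve the grading.

\begin{theorem}[{Meyer and Nadareishvili~\cite[Theorem~1.1]{MN}}]
  \label{the:main}
  Let~$G$ be a finite group.
  \begin{enumerate}
  \item \label{en:UCT} For any~$A$ in the equivariant bootstrap class
    and any $\abs{G}$-divisible $G$-$\Cst$-algebra~$B$, there is a
    natural short exact sequence
    \begin{multline*}
      \prod_{H\in\Cyc}
      \Ext^1_{\Lambda_H}\bigl(F^H_{*-1}(A),F^H_*(B)\bigr)
      \into \KK^G_0(A,B) \\ \prto
      \prod_{H\in\Cyc}
      \Hom_{\Lambda_H}\bigl(F^H_*(A),F^H_*(B)\bigr),
    \end{multline*}
    whose second map is given by the functors~$F^H_*$.
  \item \label{en:range} For each $H\in\Cyc$, let~$M_H$ be a countable
    $\Z/2$-graded module over $\Lambda_H[1/\abs{G}]$.  Then the
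    equivariant bootstrap class contains a $\abs{G}$-divisible~$B$
    with $F^H_*(B)\cong M_H$ for all $H\in\Cyc$.  Any two such objects
    are $\KK^G$-equivalent.
  \end{enumerate}
\end{theorem}

\section{Equivariant \texorpdfstring{$\KK$}{KK}-theory}

We write the Kasparov product as composition.  The
group~$\KK^G_*(A,B)$ is a module over~$R(G)$, where a representation
acts by tensoring Kasparov cycles with it, and composition is
$R(G)$-bilinear (see~\cite{Kasparov}).  We view elements of~$R(G)$ as
functions on~$G$ through their characters.  The category~$\KK^G$ is
triangulated and has countable direct sums.  The restriction and
crossed product functors preserve exact triangles and direct sums
(see~\cite{MeyerNest}).  A triangulated subcategory is called
\emph{localising} if it is closed under countable direct sums.

\subsection{Functors on \texorpdfstring{$\KK^G$}{KKG}}
\label{sec:functors}

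Let $A$ and~$B$ be $G$-$\Cst$-algebras and let $H\subseteq G$ be a
subgroup.  Besides the restriction map
$\res^G_H\colon\KK^G_*(A,B)\to\KK^H_*(A,B)$, there is an induction map
$\ind_H^G$ in the opposite direction.  Let $(E,T)$ be a cycle for
$\KK^H_0(A,B)$.  By averaging, we may assume that the operator~$T$ is
$H$-invariant.  The induced cycle is $\C[G]\otimes_{\C[H]}E$ with the
operator $1\otimes T$, the obvious $G$-action, and
\[
  a\,(g\otimes\xi)\,b \defeq g\otimes g^{-1}(a)\,\xi\,g^{-1}(b),\qquad
  \langle g\otimes\xi,g\otimes\eta\rangle
  \defeq g(\langle\xi,\eta\rangle);
\]
the summands $g\otimes E$ for different cosets~$gH$ are orthogonal.
The single summand $g\otimes E$ is a $gHg^{-1}$-equivariant cycle.  It
defines the conjugation map
$c_g\colon\KK^H_*(A,B)\to\KK^{gHg^{-1}}_*(A,B)$.  These constructions
apply to homotopies as well, and to odd degree after suspending~$B$.

The maps~$c_g$ for $g\in N_H$ define an action of~$W_H$ on
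$\KK^H_*(A,B)$, which fixes all classes restricted from~$G$.
Restriction and conjugation are compatible with the module structures
over the representation rings.  We also need the usual Frobenius and
Mackey formulas.

\begin{lemma}
  \label{lem:Mackey}
  Let $H,K\subseteq G$ be subgroups, $r\in R(G)$, $s\in R(H)$,
  $x\in\KK^G_*(A,B)$ and $y\in\KK^H_*(A,B)$.  Then
  \begin{align}
    \ind_H^G(s\cdot\res^G_H x) &= \ind_H^G(s)\cdot x,
    \label{eq:Frobenius1}\\
    r\cdot\ind_H^G y &= \ind_H^G\bigl(\res^G_H(r)\cdot y\bigr),
    \label{eq:Frobenius2}\\
    \res^G_K\ind_H^G y &= \sum_{KgH}
    \ind_{K\cap gHg^{-1}}^K \res^{gHg^{-1}}_{K\cap gHg^{-1}} c_g y.
    \label{eq:Mackey}
  \end{align}
\end{lemma}

\begin{proof}
  We may assume that $r$ and~$s$ are representations.  Then the maps
  \[
    g\otimes(v\otimes\xi)\mapsto(g\otimes v)\otimes g\xi,\qquad
    g\otimes(v\otimes\xi)\mapsto gv\otimes(g\otimes\xi)
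  \]
  are unitary equivalences between the cycles in
  \eqref{eq:Frobenius1} and in~\eqref{eq:Frobenius2}, respectively.
  For~\eqref{eq:Mackey}, collect the summands $g\otimes E$ according
  to the double coset of~$g$.  The group~$K$ permutes the summands for
  one double coset transitively, and the stabiliser of $g\otimes E$ is
  $K\cap gHg^{-1}$.
\end{proof}

If~$D$ is an $H$-$\Cst$-algebra, then restricting to~$H$ and to the
summand $D\subseteq\Ind_H^G D$ over the trivial coset gives a natural,
$R(G)$-linear isomorphism
\begin{equation}
  \label{eq:adjunction}
  \KK^G_*(\Ind_H^G D,B)\cong\KK^H_*(D,B)
\end{equation}
(see \cite[Equation~(20)]{MeyerNest}).

Now let~$H$ be cyclic, and write~$u_h$ for the canonical unitary
multipliers of $B\rtimes H$.  The group $\widehat{H}\rtimes N_H$ acts
on $B\rtimes H$ by
\[
  \chi(bu_h)\defeq\chi(h)\,bu_h,\qquad
  g(bu_h)\defeq g(b)\,u_{ghg^{-1}}
  \qquad\text{for }\chi\in\widehat{H},\ g\in N_H.
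\]
The subgroup $H\subseteq N_H$ acts by inner automorphisms.  Hence
$\Gamma_H$ acts on $B\rtimes H$ in the category~$\KK$.  In particular,
it acts on $\K_*(B\rtimes H)$.  We equip
$\KK_*(A\rtimes H,B\rtimes H)$ with two structures:
\begin{itemize}
\item the $R(H)$-module structure $\chi\cdot y\defeq\chi\circ y$;
\item the $\Gamma_H$-action by conjugation,
  $y\mapsto\gamma\circ y\circ\gamma^{-1}$.
\end{itemize}
Fixed points always refer to the conjugation action.  If~$y$ is
$\widehat{H}$-fixed, then $r\circ y=y\circ r$ for all $r\in R(H)$.

\begin{lemma}
  \label{lem:descent}
  The descent map
  $j\colon\KK^H_*(A,B)\to\KK_*(A\rtimes H,B\rtimes H)$ is
  $R(H)$-linear and $W_H$-equivariant, and its values are
  $\widehat{H}$-fixed.
\end{lemma}

\begin{proof}
  Descent replaces a bimodule~$E$ by $E\otimes_B(B\rtimes H)$,
  where~$u_h$ acts on the left as $h\otimes u_h$.  So
  $j(\chi\cdot\id_B)$ is the class of the automorphism~$\chi$ of
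  $B\rtimes H$, and similarly for~$A$.  Since~$j$ is a functor and
  composition is $R(H)$-bilinear, it follows that
  $\chi\circ j(x)=j(\chi\cdot x)=j(x)\circ\chi$.  For $g\in N_H$, the
  map $\xi\otimes b\mapsto(g\otimes\xi)\otimes g(b)$, for $\xi\in E$
  and $b\in B\rtimes H$, is an isomorphism between the cycles for
  $j(x)$ and $j(c_gx)$ over the automorphisms~$g$ of $A\rtimes H$ and
  $B\rtimes H$.  So $j(c_gx)=g\circ j(x)\circ g^{-1}$.
\end{proof}

The claims about $R(H)$ and~$\widehat{H}$ only need $A$ and~$B$ to be
$H$-$\Cst$-algebras.  Let
$p_H\defeq\abs{H}^{-1}\sum_{h\in H}u_h\in\Cst(H)$.  The Green--Julg
Theorem~\cite{Julg} says that the composite
\begin{equation}
  \label{eq:GreenJulg}
  \KK^H_*(\C,B)\xrightarrow{j}\KK_*(\Cst(H),B\rtimes H)
  \xrightarrow{y\mapsto y[p_H]}\K_*(B\rtimes H)
\end{equation}
is an isomorphism.  It is $\Z[\Gamma_H]$-linear by
Lemma~\ref{lem:descent} and because $N_H$ fixes~$p_H$.  Together
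with~\eqref{eq:adjunction}, it identifies $\KK^G_*(\Cont(G/H),B)$ with
$\K_*(B\rtimes H)$.  Under~\eqref{eq:adjunction}, composition with
$\Ind_H^G(r)$ for $r\in R(H)$ becomes multiplication by~$r$, and
composition with the right translation by $g\in N_H$ becomes~$c_g$.
So our modules $F^H_*(B)$ are those of~\cite{MN}.

\subsection{The bootstrap classes}

We quote the following two theorems.

\begin{theorem}[{\cite[Theorem~3.10]{DEM}}]
  \label{the:DEM}
  The equivariant bootstrap class is the smallest localising
  subcategory of~$\KK^G$ that contains $\Ind_K^G\Mat_m(\C)$ for all
  subgroups $K\subseteq G$, all $m\ge1$, and all actions of~$K$ on
  $\Mat_m(\C)$.
\end{theorem}

\begin{theorem}[{\cite{RS}; see \cite[Section~23]{Blackadar}}]
  \label{the:RS}
  If~$D$ is $\KK$-equivalent to a Type~I $\Cst$-algebra, then there is
  a short exact sequence
  \[
    \Ext^1_\Z\bigl(\K_{*-1}(D),\K_*(D')\bigr)\into\KK_0(D,D')
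    \prto\Hom_\Z\bigl(\K_*(D),\K_*(D')\bigr)
  \]
  for every~$D'$, natural for $\KK$-classes in both variables.  Every
  countable $\Z/2$-graded Abelian group is the $\K$-theory of a
  commutative $\Cst$-algebra.
\end{theorem}

If~$A$ is a $G$-$\Cst$-algebra of Type~I, then so is the
$\Cst$-subalgebra $A\rtimes H$ of $\Mat_{\abs{H}}(A)$.  Hence
Theorem~\ref{the:RS} applies to $D=A\rtimes H$ for every~$A$ in the
equivariant bootstrap class.

\section{Localisation at the group order}

Let $k\defeq\Z[1/\abs{G}]$.  If~$B$ is $\abs{G}$-divisible, then
$\abs{G}\cdot\id$ remains invertible after restricting the action and
taking crossed products.  So $\KK^H_*(A,B)$, $\KK_*(D,B\rtimes H)$ and
$\K_*(B\rtimes H)$ are $k$-modules for all $A$, $D$ and~$H$.
Conversely, $B$ is $\abs{G}$-divisible if $\KK^G_0(B,B)$ is a
$k$-module.  Countable direct sums of $\abs{G}$-divisible objects are
$\abs{G}$-divisible.  By the Five Lemma, so are the cones of arrows
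between them.

If a finite group of order dividing~$\abs{G}$ acts on a $k$-module,
then averaging is a natural projection onto the fixed points.  So
taking fixed points is an exact functor on such modules.

Let~$e_H$ be the characteristic function of the set of generators of a
cyclic subgroup $H\subseteq G$.  It is idempotent, it restricts to zero
on all proper subgroups of~$H$, and $c_ge_H=e_{gHg^{-1}}$.

\begin{lemma}
  \label{lem:idempotent}
  Let $H\subseteq G$ be cyclic of order~$n$.
  \begin{enumerate}
  \item \label{en:integral} The function $ne_H$ belongs to~$R(H)$, and
    $\Phi_n(z)e_H=0$.
  \item \label{en:kernel} If~$Y$ is a module over $R(H)\otimes k$, then
    $e_HY=\{y\in Y\mid\Phi_n(z)y=0\}$.
  \item \label{en:Artin} In $R(G)\otimes k$, we have
    $\sum_{K\in\Cyc}\abs{W_K}^{-1}\ind_K^G e_K=1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For a prime $p\mid n$, let $H_p\subseteq H$ be the subgroup of
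  index~$p$.  Its characteristic function is $p^{-1}\ind_{H_p}^H1$.  So
  $e_H=\prod_{p\mid n}(1-p^{-1}\ind_{H_p}^H1)$, and $ne_H\in R(H)$.
  The functions $\Phi_n(z)$ and~$e_H$ have disjoint supports.  This
  proves~\ref{en:integral}.  The virtual character $n(1-e_H)$ vanishes
  on the generators of~$H$, so it is a multiple of~$\Phi_n(z)$.
  Together with~\ref{en:integral}, this gives~\ref{en:kernel}.
  Finally,
  \[
    (\ind_K^Ge_K)(g)=\abs{K}^{-1}\cdot
    \#\{t\in G\mid t^{-1}gt\text{ generates }K\}.
  \]
  This is~$\abs{W_K}$ if $\langle g\rangle$ is conjugate to~$K$, and
  zero otherwise.  So~\ref{en:Artin} holds.
\end{proof}

In particular, $F^H_*(B)=e_H\K_*(B\rtimes H)$ for $\abs{G}$-divisible
objects~$B$.  Hence, on these objects, $F^H_*$ maps exact triangles to
long exact sequences and commutes with countable direct sums.

\begin{proposition}
  \label{pro:splitting}
  Let $A$ and~$B$ be $G$-$\Cst$-algebras, with~$B$ $\abs{G}$-divisible.
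  Then the following map is an isomorphism:
  \[
    \rho\colon\KK^G_*(A,B)\to
    \prod_{H\in\Cyc}\bigl(e_H\KK^H_*(A,B)\bigr)^{W_H},\qquad
    x\mapsto(e_H\res^G_Hx)_H.
  \]
\end{proposition}

\begin{proof}
  Define $\sigma\bigl((y_H)_H\bigr)\defeq
  \sum_{H\in\Cyc}\abs{W_H}^{-1}\ind_H^Gy_H$.  Then $\sigma\rho=\id$ by
  \eqref{eq:Frobenius1} and
  Lemma~\ref{lem:idempotent}\ref{en:Artin}.  Let $H,K\in\Cyc$ and let
  $y=e_Hy$ be $W_H$-fixed.  Write $L_g\defeq K\cap gHg^{-1}$ and
  let~$|_{L_g}$ denote restriction.  By \eqref{eq:Mackey}
  and~\eqref{eq:Frobenius2},
  \[
    e_K\res^G_K\ind_H^Gy=\sum_{KgH}\ind_{L_g}^K
    \bigl(e_K|_{L_g}\cdot e_{gHg^{-1}}|_{L_g}\cdot(c_gy)|_{L_g}\bigr).
  \]
  A summand vanishes unless $K=L_g=gHg^{-1}$, that is, unless $K=H$
  and $g\in N_H$.  If $K=H$, then there are $\abs{W_H}$ such summands,
  each equal to~$y$.  So $\rho\sigma=\id$.
\end{proof}

The next proposition is the key step.  It removes the remaining
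equivariance.

\begin{proposition}
  \label{pro:descent}
  Let $H\subseteq G$ be cyclic, let~$A$ be in the $H$-equivariant
  bootstrap class, and let~$B$ be a $\abs{G}$-divisible
  $G$-$\Cst$-algebra.  Then descent is an isomorphism
  \begin{equation}
    \label{eq:descent}
    j\colon e_H\KK^H_*(A,B)\xrightarrow{\cong}
    \bigl(e_H\KK_*(A\rtimes H,B\rtimes H)\bigr)^{\widehat{H}}.
  \end{equation}
\end{proposition}

\begin{proof}
  Fix~$B$ and let~$A$ vary in~$\KK^H$.  The two sides
  of~\eqref{eq:descent} are direct summands of $\KK^H_*(A,B)$ and of
  $\KK_*(A\rtimes H,B\rtimes H)$.  The projections onto them are
  natural in~$A$ because descended classes commute with~$\widehat{H}$
  by Lemma~\ref{lem:descent}.  So both sides map exact triangles to
  long exact sequences and countable direct sums to products.  By the
  Five Lemma, the objects~$A$ for which~\eqref{eq:descent} is an
  isomorphism form a localising subcategory.  By Theorem~\ref{the:DEM}
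  for the group~$H$, we may therefore assume $A=\Ind_K^H\Mat_m(\C)$ for
  a subgroup $K\subseteq H$.

  Suppose first that $K\neq H$.  Then $r\defeq\abs{H}e_H\in R(H)$
  restricts to zero on~$K$.  So $r\cdot\id_A=0$
  by~\eqref{eq:adjunction}.  For $x\in\KK^H_*(A,B)$ and
  $\widehat{H}$-fixed $y\in\KK_*(A\rtimes H,B\rtimes H)$, it follows
  that
  \[
    r\cdot x=x\circ(r\cdot\id_A)=0,\qquad
    r\cdot y=y\circ j(r\cdot\id_A)=0.
  \]
  But~$r$ acts on both sides of~\eqref{eq:descent} as the invertible
  scalar~$\abs{H}$.  So both sides vanish.

  Now let $K=H$.  A generator of~$H$ acts on $\Mat_m(\C)$ through
  conjugation by a unitary whose $\abs{H}$th power is a scalar.  After
  rescaling this unitary, the action comes from a representation
  of~$H$.  So~$A$ is equivariantly Morita equivalent to~$\C$, and we
  may assume $A=\C$.  The $\Cst$-algebra $\Cst(H)$ is a direct sum of
  copies of~$\C$, and $\widehat{H}$ permutes its minimal projections
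  $\chi(p_H)$ simply transitively.  Thus a class~$y$ in
  $\KK_*(\Cst(H),B\rtimes H)$ is the same as a family of elements
  $y[\chi(p_H)]\in\K_*(B\rtimes H)$, and it is $\widehat{H}$-fixed if
  and only if $y[\chi(p_H)]=\chi\cdot y[p_H]$ for all~$\chi$.  So the
  second map in~\eqref{eq:GreenJulg} is bijective on the
  $\widehat{H}$-fixed classes.  By the Green--Julg Theorem, $j$ maps
  $\KK^H_*(\C,B)$ isomorphically onto these classes.  Multiplying
  by~$e_H$ gives the claim.
\end{proof}

\begin{corollary}
  \label{cor:formula}
  If~$A$ is in the $G$-equivariant bootstrap class and~$B$ is
  $\abs{G}$-divisible, then
  $x\mapsto\bigl(e_H\,j(\res^G_Hx)\bigr)_{H\in\Cyc}$ is an isomorphism
  as in~\eqref{eq:formula}.
\end{corollary}

\begin{proof}
  The restriction of~$A$ to~$H$ is $\KK^H$-equivalent to an action on
  a Type~I $\Cst$-algebra.  So Proposition~\ref{pro:descent} applies.
  The isomorphism~\eqref{eq:descent} is $W_H$-equivariant by
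  Lemma~\ref{lem:descent}.  Take $W_H$-fixed points and use
  Proposition~\ref{pro:splitting}.
\end{proof}

\section{The Universal Coefficient Theorem}

If $X$ and~$Y$ are $\Z[\Gamma_H]$-modules, then $\gamma\in\Gamma_H$
acts on $\Ext^i_\Z(X,Y)$ by $\gamma_*(\gamma^{-1})^*$.  The following
lemma computes the fixed points.  It does not require~$X$ to be a
$k$-module, which is why no divisibility is assumed for~$A$ in
Theorem~\ref{the:main}.

\begin{lemma}
  \label{lem:Ext}
  Let $H\subseteq G$ be cyclic of order~$n$.  Let~$X$ be a
  $\Z[\Gamma_H]$-module and let
  $X_0\defeq\{x\in X\mid\Phi_n(z)x=0\}$.  Let~$Y$ be a
  $\Lambda_H[1/\abs{G}]$-module.  For all $i\ge0$, there are natural
  isomorphisms
  \[
    \Ext^i_\Z(X,Y)^{\Gamma_H}\cong\Ext^i_\Z(X_0,Y)^{\Gamma_H}
    \cong\Ext^i_{\Lambda_H}(X_0,Y),
  \]
  where the first one is restriction to~$X_0$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:idempotent}, the element $r\defeq ne_H$ of~$R(H)$
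  maps $X$ into~$X_0$ and acts on~$Y$ as multiplication by~$n$.  If
  $\xi\in\Ext^i_\Z(X/X_0,Y)$ is $\Gamma_H$-fixed, then
  $\chi_*\xi=\chi^*\xi$ for all $\chi\in\widehat{H}$.  So
  $n\xi=r_*\xi=r^*\xi=0$, and $\xi=0$.  Now take fixed points in the
  long exact sequence of $\Ext_\Z({-},Y)$ for
  $X_0\into X\prto X/X_0$.  This gives the first isomorphism.

  Let $P_\bullet\to X_0$ be a free $\Lambda_H$-module resolution.
  Since~$\Phi_n$ is monic, $\Lambda_H$ is free as an Abelian group.
  So~$P_\bullet$ is also a resolution by free Abelian groups.  Since
  $\Lambda_H$ is a quotient of $\Z[\Gamma_H]$, we have
  $\Hom_{\Lambda_H}(P_\bullet,Y)=\Hom_\Z(P_\bullet,Y)^{\Gamma_H}$.
  Taking fixed points is exact here, so it commutes with cohomology.
  This gives the second isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}\ref{en:UCT}}]
  Let $H\in\Cyc$.  Apply Theorem~\ref{the:RS} to $A\rtimes H$ and
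  $B\rtimes H$.  This gives an extension of $k$-modules.  By
  naturality, it is compatible with the $R(H)$-module structures and
  with the conjugation actions of~$\Gamma_H$.  Multiplication by~$e_H$
  commutes with conjugation because~$e_H$ is central in
  $k[\Gamma_H]$.  It replaces $\K_*(B\rtimes H)$ by its direct summand
  $F^H_*(B)$.  So we get an extension of $k[\Gamma_H]$-modules
  \begin{multline*}
    \Ext^1_\Z\bigl(\K_{*-1}(A\rtimes H),F^H_*(B)\bigr)
    \into e_H\KK_0(A\rtimes H,B\rtimes H)\\
    \prto\Hom_\Z\bigl(\K_*(A\rtimes H),F^H_*(B)\bigr).
  \end{multline*}
  It stays exact when we take $\Gamma_H$-fixed points and then the
  product over $H\in\Cyc$.  The middle term becomes $\KK^G_0(A,B)$ by
  Corollary~\ref{cor:formula}.  The outer terms become those in the
  theorem by Lemma~\ref{lem:Ext}.  All these identifications are
  natural.  The quotient map sends~$x$ to the restrictions to
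  $F^H_*(A)$ of the maps $e_H\K_*\bigl(j(\res^G_Hx)\bigr)$.  These are
  the maps $F^H_*(x)$ because~$e_H$ acts as the identity on
  $F^H_*(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}\ref{en:range}}]
  We first realise the modules~$M_H$ as direct summands.  Choose
  commutative $\Cst$-algebras~$D_H$ with $\K_*(D_H)\cong M_H$ as graded
  Abelian groups.  By Theorem~\ref{the:RS}, $\KK_0(D_H,D_H)$ is a
  $k$-module.  Let~$G$ act trivially on~$D_H$.  Then
  \[
    B_0\defeq\bigoplus_{H\in\Cyc}\Cont(G/H)\otimes D_H
  \]
  is commutative and $\abs{G}$-divisible.  Fix $H\in\Cyc$.  As an
  $N_H$-$\Cst$-algebra, $B_0$ has the direct summand
  $\Cont(W_H)\otimes D_H$, on which~$H$ acts trivially.  Its crossed
  product by~$H$ is $\Cont(W_H)\otimes\Cst(H)\otimes D_H$, and
  $\Gamma_H$ permutes the minimal projections of
  $\Cont(W_H)\otimes\Cst(H)$ simply transitively.  So the
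  $\Z[\Gamma_H]$-module $\K_*(B_0\rtimes H)$ has the direct summand
  $\Z[\Gamma_H]\otimes_\Z M_H$, with $\Gamma_H$ acting on the first
  factor.  The multiplication map $\Z[\Gamma_H]\otimes_\Z M_H\to M_H$
  has the equivariant section
  \[
    m\mapsto\sum_{\gamma\in\Gamma_H}
    \gamma\otimes\abs{\Gamma_H}^{-1}\gamma^{-1}m.
  \]
  Thus~$M_H$ is a direct summand of $\K_*(B_0\rtimes H)$.  It is
  annihilated by~$\Phi_n(z)$, where $n=\abs{H}$.  So it is the image of
  an idempotent endomorphism~$\pi_H$ of the graded $\Lambda_H$-module
  $F^H_*(B_0)$.

  By part~\ref{en:UCT}, there is $f\in\KK^G_0(B_0,B_0)$ with
  $F^H_*(f)=\pi_H$ for all $H\in\Cyc$.  Let~$S$ be the endomorphism of
  $\bigoplus_\N B_0$ that maps each summand to the next one by~$f$, and
  let~$B$ be a cone of $\id-S$.  Then~$B$ is $\abs{G}$-divisible, and it
  belongs to the equivariant bootstrap class because this class is
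  localising.  The map $F^H_*(\id-S)$ on $\bigoplus_\N F^H_*(B_0)$ is
  injective.  So $F^H_*(B)$ is its cokernel, which is
  \[
    \varinjlim\bigl(F^H_*(B_0)\xrightarrow{\pi_H}F^H_*(B_0)
    \xrightarrow{\pi_H}\dotsb\bigr)\cong M_H.
  \]

  Finally, let~$B'$ be another such object.  By part~\ref{en:UCT}, the
  isomorphisms $F^H_*(B)\cong F^H_*(B')$ lift to some
  $x\in\KK^G_0(B,B')$.  A cone~$C$ of~$x$ is $\abs{G}$-divisible, lies
  in the equivariant bootstrap class, and satisfies $F^H_*(C)=0$ for
  all $H\in\Cyc$.  Then $\KK^G_0(C,C)=0$ by part~\ref{en:UCT}.  So
  $C\cong0$, and~$x$ is invertible.
\end{proof}

\begin{remark}
  It is also shown in~\cite{MN} that the rings $\Lambda_H[1/\abs{G}]$
  are hereditary.  We did not use this, but it follows from
  Lemma~\ref{lem:Ext}.  Since localisation is exact, modules over
  $\Lambda_H[1/\abs{G}]$ have the same Ext groups over this ring as
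  over~$\Lambda_H$.  By the lemma, these embed into the Ext groups
  over~$\Z$, which vanish in degrees above~$1$.  In contrast, we do not
  recover the result of~\cite{MN} that the algebras $\Cont(G/H)$ for
  cyclic~$H$ generate the bootstrap class without
  inverting~$\abs{G}$.
\end{remark}

As in~\cite{MN}, the theorem classifies actions on Kirchberg algebras.

\begin{corollary}
  Consider the pointwise outer $G$-actions on stable Kirchberg algebras
  that are $\abs{G}$-divisible and lie in the equivariant bootstrap
  class.  The functors~$F^H_*$ put their cocycle conjugacy classes in
  bijection with the isomorphism classes of families
  $(M_H)_{H\in\Cyc}$ of countable $\Z/2$-graded
  $\Lambda_H[1/\abs{G}]$-modules.
\end{corollary}

\begin{proof}
  Type~I $\Cst$-algebras are nuclear.  So each $\KK^G$-equivalence
  class in the bootstrap class contains a pointwise outer action on a
  stable Kirchberg algebra by \cite[Theorem~2.1]{Meyer}.  This action
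  is unique up to cocycle conjugacy by \cite[Theorem~A]{GS}, and
  cocycle conjugate actions are $\KK^G$-equivalent.  Now use
  Theorem~\ref{the:main}\ref{en:range}.
\end{proof}

\begin{example}
  Let $G=\Z/p$ for a prime~$p$.  Then $\Gamma_{\{1\}}=G$,
  $\Gamma_G=\widehat{G}$, $e_{\{1\}}=1$ and
  $e_G=1-p^{-1}\sum_{\chi\in\widehat{G}}\chi$.  For~$A$ in the
  equivariant bootstrap class and $p$-divisible~$B$,
  formula~\eqref{eq:formula} reads
  \[
    \KK^G_*(A,B)\cong\KK_*(A,B)^G\times
    \bigl(e_G\KK_*(A\rtimes G,B\rtimes G)\bigr)^{\widehat{G}}.
  \]
  The first factor is computed from $\K_*(A)$ and $\K_*(B)$ with the
  given actions, and the second one from $\K_*(A\rtimes G)$ and
  $\K_*(B\rtimes G)$ with the dual actions.
\end{example}

\end{document}
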